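\documentclass[leqno,a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prp}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\mE}{\mathcal E}
\newcommand{\mO}{\mathcal O}
\newcommand{\mT}{\mathcal T}
\newcommand{\bR}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fv}{\mathfrak v}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ev}{{\overline 0}}
\newcommand{\bb}{\mathbf b}
\newcommand{\abs}[1]{\left|#1\right|}
\renewcommand{\labelenumi}{(\roman{enumi})}

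\begin{document}

\begin{center}
{\LARGE\textsc{The Sharp Twofold Theorem\\[1mm] of Super Holonomy}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
A connection over a supermanifold has a holonomy supergroup in the sense of
Galaev and a holonomy functor in the sense of Groeger. By Groeger's Twofold
Theorem, they have the same invariants once the functor is evaluated on
sufficiently many auxiliary Graßmann generators. We prove that $m+1$
generators suffice, where $m$ is the odd dimension of the supermanifold, and
that $m$ do not, even for Levi-Civita connections. The proof computes the
functor on every superpoint from a filtration of Galaev's holonomy algebra.
We then classify the holonomy functors which occur on a given supermanifold.
As an application, we find the optimal number of generators in Groeger's
Comparison Theorem.
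\end{abstract}

\section{Introduction}

Holonomy reduces the search for parallel objects to linear algebra. On a
connected manifold, the parallel sections and subbundles of a vector bundle
with connection correspond to those vectors and subspaces of one fibre which
are invariant under parallel transport around loops \cite{KN63}.

On a supermanifold, ordinary loops do not see the odd directions, and there
are two ways to make up for this. Galaev \cite{Gal09} adjoins the covariant
derivatives of the curvature and obtains a Lie supergroup $\Hol_x^\Gal$.
Groeger \cite{Gro14} lets the loops depend on a superpoint $T_k=\bR^{0|k}$ and
obtains a Lie group $\Hol_x(T_k)$ for every $k$. In both theories, the
connection and the base point $x$ may depend on a further, fixed superpoint
$S$. The Twofold Theorem of \cite{Gro16} states that the two notions have the
same invariants if $k$ is sufficiently large. The value of $k$ comes from the
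stabilisation of an ascending chain. It depends on the connection and is not
estimated.

Our first result gives the best possible value. Throughout, $M$ is a connected
supermanifold of dimension $n|m$ with $m\geq1$.

\begin{Thm}[Sharp Twofold Theorem]
\label{introTwofold}
In every finite-dimensional representation, $\Hol_x^\Gal$ and $\Hol_x(T_k)$
have the same invariant vectors and subspaces as soon as $k\geq m+1$. For every
$M$, $S$ and $x$, there is a connection for which this fails whenever
$k\leq m$.
\end{Thm}

The bound is independent of the connection, the rank of the bundle, the even
dimension and $S$. Two earlier results point towards a bound of this kind.
For $S=\bR^{0|0}$, Galaev showed that covariant derivatives along distinct odd
coordinates, hence of order at most $m$, generate his algebra (Prp.~4.2 of
\cite{Gal09}). The proof of the holonomy principle in \cite{Gro14} calls for at
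least $m$ auxiliary generators. We shall see that exactly $m$ are not enough
for that principle.

The Twofold Theorem of \cite{Gro16} rests on the Comparison Theorem, which
identifies Galaev's algebra with the set of coefficients of all the Lie
algebras $\hol_x(T)$. We refine it by keeping track of the degree in which a
coefficient appears.

\begin{Thm}[Filtered Comparison Theorem]
\label{introComparison}
Galaev's holonomy algebra has a canonical filtration $(\fh_j)_{j\geq0}$ such
that $\hol_x(T)=\bigoplus_I\eta^I\fh_{\abs I}$ for every superpoint $T$ with
generators $\eta^i$. The filtration is generated in degrees at most $m+1$.
Together with $\Hol_x(T_0)$, it determines all the groups $\Hol_x(T)$.
\end{Thm}

Our proof does not use the Comparison Theorem. It combines the classical
reduction argument \cite{KN63} with the Fock-Schwinger gauge and its odd
analogue, which is familiar from super Yang-Mills theory \cite{HS86}. We also
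use Groeger's device of evaluating at points whose odd coordinates are
auxiliary generators \cite{Gro14,Gro16}.

Thm.~\ref{introComparison} has a converse. It extends the theorems of Hano and
Ozeki \cite{HO56} and Nomizu \cite{Nom56} on the realisation of Lie groups as
holonomy groups.

\begin{Thm}[Realisation Theorem]
\label{introRealisation}
Let $n\geq2$. A linear Lie group $K$ with a compatible filtration arises from a
connection over $M$ if and only if the filtration is generated in degrees at
most $m+1$ and the manifold underlying $M$ carries a connected principal
$K$-bundle. For $n\leq1$, the same holds with explicit restrictions on the
number of generators in each degree.
\end{Thm}

The number of Graßmann generators needed to obtain all of Galaev's algebra as
coefficients is the one that enters the Twofold Theorem in \cite{Gro16}. It can
be much larger than $m+1$, and we determine its maximum.

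\begin{Thm}
\label{introCoefficients}
Let Galaev's algebra have real dimension $d\geq3$. It consists of the
coefficients of $\hol_x(T_k)$ as soon as $k\geq c(m,d)$, where $c(m,d)$ is given
by (\ref{eqnC}) and equals $(d-1)(m+1)$ for odd $m$. This bound is optimal for
all $m$ and $d$.
\end{Thm}

Finally, the bound $m+1$ does not improve in the semi-Riemannian setting of the
de Rham-Wu theorem, where $m$ is necessarily even.

\begin{Prp}
\label{introLC}
For every even $m\geq2$, there is a metric on $\bR^{1|m}$ with weakly
irreducible holonomy such that $\Hol_x(T_m)$ fixes a unit vector.
\end{Prp}

The plan is the following. Sec.~\ref{secTwofold} sets up both theories, gives
precise forms of Thm.~\ref{introTwofold}, Thm.~\ref{introComparison} and
Thm.~\ref{introRealisation}, and deduces the first from the other two. These
are proved in the two parts of Sec.~\ref{secFiltration}.
Sec.~\ref{secApplications} contains Thm.~\ref{introCoefficients}, the holonomy
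principle and Prp.~\ref{introLC}.

\section{The Sharp Twofold Theorem}
\label{secTwofold}

We begin with the two notions of holonomy, in the setting of \cite{Gro16}, and
then introduce the filtrations which relate them.

Supermanifolds are those of Berezin-Kostant-Leites \cite{CCF11}, and $M_\ev$ is
the manifold underlying $M$. Let $\mE$ be a super vector bundle of rank $p|q$
over $M$, and let $S=\bR^{0|L}$ have generators
$\hat\eta^1,\ldots,\hat\eta^L$. Let $\nabla$ be an $S$-connection, that is, an
$\mO_S$-linear connection along $M$ on
$\mE_S=\mE\otimes_{\mO_M}\mO_{S\times M}$, and let $R$ be its curvature. We fix
an $S$-point $x:S\to M$ and put
\[
V:=x^*\mE\;,\qquad \fa:=\End_{\mO_S}(V)\cong\mathfrak{gl}_{p|q}(\mO_S).
\]
Thus $\fa$ is a finite-dimensional real superalgebra. Its group of even units
is denoted $GL(V)$.

The letter $T$ always denotes a superpoint $T_k=\bR^{0|k}$, with generators
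$\eta^1,\ldots,\eta^k$ and monomials $\eta^I$ of degree $\abs I$. Parities are
regarded as integers $0$ or $1$. Unadorned tensor products are over $\bR$ and
obey the sign rule. Points of $M_\ev$ are called topological points and are
also regarded as $S$-points. Paths are piecewise smooth. Lie subgroups are
immersed and have countably many components.

An $S\times T$-path $\gamma:x\to y$ has a parallel transport
$P_\gamma:\mO_T\otimes V\to y^*\mE$, given locally by (\ref{eqnODE}) below. The
group $\Hol_x(T)$ consists of the $P_\gamma$ for loops $\gamma$ at $x$. The
$S\times T$-points of $M$ form an ordinary manifold (cf.~\cite{BCF10}), the
modules $y^*\mE$ form a real vector bundle over it, and $P_\gamma$ is the
transport of an ordinary connection on that bundle. Hence $\Hol_x(T)$ is a
classical holonomy group and, in particular, a Lie subgroup of the even units
of $\mO_T\otimes\fa$. By the Ambrose-Singer theorem in Sec.~3.1 of
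\cite{Gro14}, its Lie algebra $\hol_x(T)$ is generated by the operators
\begin{align}
\label{eqnAS}
P_\gamma^{-1}\,R_y(v,w)\,P_\gamma\;,\qquad
\gamma:x\to y\ \text{an $S\times T$-path},\quad v,w\in(y^*\mT M)_\ev .
\end{align}
We abbreviate $H:=\Hol_x(T_0)\subseteq GL(V)$.

For Galaev's theory, fix an auxiliary $S$-connection on $\mT M$ in order to
form the tensors $\nabla^rR$.

\begin{Def}
A \emph{curvature operator} of \emph{order} $r\geq0$ is an element
\[
P_\gamma^{-1}\,(\nabla^r_{Y_1,\ldots,Y_r}R)_y(Y_{r+1},Y_{r+2})\,P_\gamma\in\fa,
\]
where $\gamma:x\to y$ is an $S$-path and the $Y_l\in y^*\mT M$ are homogeneous.
Its \emph{weight} is the number of odd vectors among $Y_1,\ldots,Y_{r+2}$.
\end{Def}

Galaev's holonomy algebra $\fg:=\hol_x^\Gal$ is the real super Lie algebra
generated by all curvature operators. Let $G\subseteq GL(V)$ be the Lie
subgroup generated by $H$ and $\exp\fg_\ev$. Then $\Hol_x^\Gal$ is the Lie
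supergroup with Harish-Chandra pair $(G,\fg)$. It is a subsupergroup of the
supergroup $GL^S$ with pair $(GL(V),\fa)$. Recall that a subsupergroup with
pair $(G',\fg')$ has the group of $T$-points
\begin{align}
\label{eqnPoints}
G'\cdot\exp(\mO_T^+\otimes\fg')_\ev ,
\end{align}
where $\mO_T^+$ is the ideal generated by the $\eta^i$.

\begin{Def}
A \emph{filtration} is a sequence $\fk=(\fk_j)_{j\geq0}$ of real subspaces
$\fk_j\subseteq\fa_{\overline j}$ such that, for all $i,j\geq0$,
\begin{enumerate}
\item[(F1)] $[\fk_i,\fk_j]\subseteq\fk_{i+j}$,
\item[(F2)] $s\,\fk_j\subseteq\fk_i$ if $s\in\mO_S$ is homogeneous, $i\geq j-1$
and $i\equiv j+\abs s\pmod 2$.
\end{enumerate}
Given a family of homogeneous elements of $\fa$, each with a degree of the same
parity, the filtration \emph{generated} by it is the smallest one which
contains each element in its degree.
\end{Def}

Axiom (F2) says that $\fk_j\subseteq\fk_{j+2}$, that even scalars preserve the
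degree, and that odd scalars lower a positive degree by one and map $\fk_0$
to $\fk_1$. For a superpoint $T$, we put
\[
\fk(T):=\bigoplus_I\eta^I\fk_{\abs I}\;,\qquad
\fk^+(T):=\bigoplus_{I\neq\emptyset}\eta^I\fk_{\abs I}.
\]
By (F1), $\fk(T)$ is a Lie subalgebra of $(\mO_T\otimes\fa)_\ev$, and
$\fk^+(T)$ is a nilpotent ideal in it. The exponential is therefore a bijection
of $\fk^+(T)$ onto a group.

\begin{Def}
A \emph{filtered pair} $(K,\fk)$ consists of a filtration $\fk$ and a Lie
subgroup $K\subseteq GL(V)$ which has Lie algebra $\fk_0$ and normalises every
$\fk_j$.
\end{Def}

\begin{Thm}[Filtered Comparison Theorem]
\label{thmComparison}
Define
\[
\fh_j:=\{X\in\fa_{\overline j}\;|\;\eta^1\cdots\eta^jX\in\hol_x(T_j)\}.
\]
Then $(H,\fh)$ is a filtered pair, called the holonomy pair, with the following
properties.
\begin{enumerate}
\item For every superpoint $T$, we have $\hol_x(T)=\fh(T)$ and
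$\Hol_x(T)=H\cdot\exp\fh^+(T)$.
\item Every curvature operator of weight $j$ lies in $\fh_j$.
\item $\fh$ is generated by the curvature operators of order at most $m-1$,
each having its weight as degree. In particular, $\fh$ is generated in degrees
at most $m+1$.
\end{enumerate}
\end{Thm}

The proof is given in Sec.~\ref{subsecComparison}. The first equality in the
next statement recovers the Comparison Theorem, Thm.~2.7 of \cite{Gro16}.

\begin{Cor}
\label{corGeneration}
We have $\fg=\sum_j\fh_j$. As a real super Lie algebra, $\fg$ is generated by
$\fh_m\oplus\fh_{m+1}$.
\end{Cor}

\begin{proof}
If a super Lie subalgebra $\fg'\subseteq\fa$ is an $\mO_S$-module, then
$j\mapsto\fg'_{\overline j}$ is a filtration. This applies to $\fg$, since
curvature operators are $\mO_S$-multilinear in the $Y_l$. By
Thm.~\ref{thmComparison}(iii), all $\fh_j$ lie in $\fg$. Conversely,
$\sum_j\fh_j$ is a super Lie algebra, and it contains $\fg$ by part (ii).

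By (F2), the space $\fh_m\oplus\fh_{m+1}$ is an $\mO_S$-module and contains
$\fh_j$ for $j\leq m+1$. The super Lie algebra $\fg'$ which it generates is
thus an $\mO_S$-module. By part (iii), $\fg'$ contains every $\fh_j$.
\end{proof}

In view of (\ref{eqnPoints}), it follows that
$\Hol_x(T)\subseteq\Hol_x^\Gal(T)$. Let $\rho$ be a representation of
$\Hol_x^\Gal$ on a finite-dimensional real super vector space $W$, such as $V$
or a tensor space of $V$ over $\mO_S$. The element $h\exp(\sum\eta^IX_I)$ of
$\Hol_x(T)$ acts on $\mO_T\otimes W$ as $\rho(h)\exp(\sum\eta^I\rho(X_I))$.
A vector $w\in W$, or a real subspace $F\subseteq W$, is called invariant under
$\Hol_x(T)$ if $1\otimes w$ is fixed, or $\mO_T\otimes F$ is preserved. It is
called invariant under $\Hol_x^\Gal$ if $w$ is fixed by $G$ and annihilated by
$\fg$, or $F$ is preserved by both.

\begin{Thm}[Sharp Twofold Theorem]
\label{thmTwofold}
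Let $k\geq m+1$.
\begin{enumerate}
\item A vector or subspace of $W$ is invariant under $\Hol_x^\Gal$ if and only
if it is invariant under $\Hol_x(T_k)$.
\item $\Hol_x^\Gal$ is the smallest Lie subsupergroup of $GL^S$ whose group of
$T_k$-points contains $\Hol_x(T_k)$.
\item The matrix group $\Hol_x(T_k)$ determines $\Hol_x(T)$ for every $T$.
\end{enumerate}
\end{Thm}

\begin{proof}
(i) Invariance under $G$ and $\fg$ implies invariance under $\Hol_x(T_k)$, by
the formula for the action. Conversely, $\Hol_x(T_k)$ contains $H$ and the
elements $\exp(\eta^1\cdots\eta^jX)$ with $X\in\fh_j$ and $j\in\{m,m+1\}$. Such
an element acts as $1+\eta^1\cdots\eta^j\rho(X)$. Hence
$\fh_m\oplus\fh_{m+1}$ annihilates an invariant vector and preserves an
invariant subspace. By Cor.~\ref{corGeneration}, so does $\fg$. The claim for
$G$ follows, as $G$ is generated by $H$ and $\exp\fg_\ev$.

(ii) Setting all $\eta^i$ to zero maps $\Hol_x(T_k)$ onto $H$, with kernel
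$\exp\fh^+(T_k)$. Suppose that the group (\ref{eqnPoints}) for $T=T_k$ contains
$\Hol_x(T_k)$. Comparing images gives $H\subseteq G'$. Comparing the logarithms
of the kernels gives $\fh_m\oplus\fh_{m+1}\subseteq\fg'$. Therefore
$\fg\subseteq\fg'$ and $G\subseteq G'$.

(iii) In the same way, $\Hol_x(T_k)$ determines $H$ and
$\fh_0,\ldots,\fh_{m+1}$. Now apply parts (iii) and (i) of
Thm.~\ref{thmComparison}.
\end{proof}

To state which filtered pairs occur, we define numbers $N_j$, for
$0\leq j\leq m+1$, by the following table.
\[
\begin{array}{c|ccc}
 & n\geq2 & n=1 & n=0\\ \hline
j=0 & \infty & 0 & 0\\
1\leq j\leq m+1 & \infty & \infty & (j-1)\binom{m+1}{j}
\end{array}
\]

\begin{Thm}[Realisation Theorem]
\label{thmRealisation}
Fix $M$, $S$ and $x$, and let $(K,\fk)$ be a filtered pair for the module
$V=\mO_S^{p|q}$. It is the holonomy pair of an $S$-connection on some bundle
$\mE$ over $M$, for some identification $x^*\mE\cong V$, if and only if both of
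the following hold.
\begin{enumerate}
\item There is a principal $K$-bundle over $M_\ev$ with connected total space.
\item $\fk$ is generated by a family with at most $N_j$ members of degree $j$
for $0\leq j\leq m+1$, and none of higher degree.
\end{enumerate}
\end{Thm}

Condition (i) is automatic if $K$ is connected. By
Thm.~\ref{thmComparison}(i), the theorem classifies all holonomy functors over
$M$. We prove it in Sec.~\ref{subsecRealisation}. It yields the second half of
Thm.~\ref{introTwofold}.

\begin{Prp}
\label{prpSharp}
For every $M$, $S$ and $x$, there is an $S$-connection on a bundle with $p+q=2$
such that $\Hol_x(T_k)$ is trivial for all $k\leq m$, while neither a certain
basis vector $e_1\in V$ nor the free submodule $\mO_Se_1$ is invariant under
$\Hol_x^\Gal$.
\end{Prp}

\begin{proof}
Let $e_1$ be even and let $e_2$ have the parity of $m+1+L$. Define $Z\in\fa$ by
$Ze_1=\hat\eta^1\cdots\hat\eta^Le_2$ and $Ze_2=0$. Then $Z$ has the parity of
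$m+1$, $Z^2=0$, and every $\hat\eta^i$ annihilates $Z$. The filtration
generated by $Z$ in degree $m+1$ therefore equals $\bR Z$ in the degrees
$m+1,m+3,\ldots$ and vanishes otherwise. Since $N_{m+1}\geq1$, it is realised
with $K=\{1\}$. Then $\Hol_x(T_k)$ is trivial for $k\leq m$, whereas
$Z\in\fg$ and $Ze_1\notin\mO_Se_1$.
\end{proof}

In a chart, the connection obtained is $\nabla_{\partial_{\theta^1}}
=\partial_{\theta^1}+f\,\theta^1\cdots\theta^mZ$, with a cut-off function $f$
and all other components trivial. It generalises the example
$\nabla_{\partial_\theta}\partial_\theta=\theta\partial_\theta$ on $\bR^{0|1}$
from Sec.~4 of \cite{Gal09}. Its curvature operators of order less than $m-1$
have weight at most $m$, so they vanish. Hence the order $m-1$ in
Thm.~\ref{thmComparison}(iii) is optimal as well.

\section{The Holonomy Functor and its Filtration}
\label{secFiltration}

This section contains the proofs of Thm.~\ref{thmComparison} and
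Thm.~\ref{thmRealisation}. The idea is that, in a suitable gauge, the holonomy
filtration is generated by the coefficients of the connection form. Such a
coefficient multiplies at most $m$ odd coordinates and at most one odd
differential, which accounts for the number $m+1$.

\subsection{Proof of the Filtered Comparison Theorem}
\label{subsecComparison}

We first extract the filtration from functoriality.

\begin{Lem}
\label{lemPair}
$(H,\fh)$ is a filtered pair, and $\hol_x(T)=\fh(T)$ for every $T$.
\end{Lem}

\begin{proof}
A substitution, by which we mean an even $\mO_S$-algebra morphism
$\mO_{S\times T}\to\mO_{S\times T'}$, turns $S\times T$-paths into
$S\times T'$-paths. It fixes $x$ and respects parallel transport. Hence it
maps operators (\ref{eqnAS}) to operators of the same kind, and $\hol_x(T)$
into $\hol_x(T')$. Moreover, $\hol_x(T)$ is a module over
$(\mO_{S\times T})_\ev$, since (\ref{eqnAS}) is linear in $v$ over this ring.

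Let $\sum\eta^IX_I\in\hol_x(T)$. The substitutions $\eta^i\mapsto t_i\eta^i$
show that $\sum t^I\eta^IX_I\in\hol_x(T)$ for all real $t_i$, so each summand
$\eta^IX_I$ lies in $\hol_x(T)$. Renaming the generators which occur in
$\eta^I$, and sending the others to zero, gives $X_I\in\fh_{\abs I}$. The
opposite renaming gives $\eta^I\fh_{\abs I}\subseteq\hol_x(T)$. Thus
$\hol_x(T)=\fh(T)$.

For (F1), take the commutator of $\eta^1\cdots\eta^iX$ and
$\eta^{i+1}\cdots\eta^{i+j}Y$, where $X\in\fh_i$ and $Y\in\fh_j$. For (F2), let
$X\in\fh_j$. If $i\geq j$, multiply $\eta^1\cdots\eta^jX$ by the even scalar
$\eta^{j+1}\cdots\eta^is$. If $i=j-1$, then $s$ is odd, and we substitute
$\eta^j\mapsto s$. Finally, $H$ has Lie algebra $\fh_0$. As a subgroup of
$\Hol_x(T_j)$, it normalises $\hol_x(T_j)$ and hence $\fh_j$.
\end{proof}

A chart $U$ will always have coordinates
$(\xi^a)=(u^\mu,\theta^\alpha)$ such that $U_\ev$ is a ball with centre $o$ at
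$u=0$, and $\mE$ will be trivial over $U$. The indices $\mu,\nu$ are even,
$\alpha$ is odd, and $a,b,c$ are arbitrary. A \emph{frame} over $U$ is an even
isomorphism $\sigma:\mO_U\otimes V\to\mE_S|_U$ of $\mO_{S\times U}$-modules. It
induces $\sigma(y):\mO_T\otimes V\to y^*\mE$ for every $S\times T$-point $y$ of
$U$. In a frame, we write
\[
\nabla_{\partial_a}=\partial_a+A_a\;,\qquad
A_a=\sum_I\theta^IA_{a,I}\;,\qquad A_{a,I}\in C^\infty(U_\ev,\fa).
\]
We call $A_{a,I}(z)$, for $z\in U_\ev$, a \emph{coefficient of degree}
$\abs a+\abs I$. Along an $S\times T$-path in $U$ with coordinates
$\gamma^a(t)$, parallel transport solves
\begin{align}
\label{eqnODE}
\dot g=-B_\gamma\,g\;,\qquad B_\gamma:=\sum_a\dot\gamma^a\,\gamma^*(A_a).
\end{align}

For a word $\bb=(b_1,\ldots,b_{r+2})$ of indices, let $R_\bb\in\mO_U\otimes\fa$
be the matrix of
$(\nabla^r_{\partial_{b_1},\ldots,\partial_{b_r}}R)
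(\partial_{b_{r+1}},\partial_{b_{r+2}})$, and put $w(\bb):=\sum_l\abs{b_l}$.
With $D_af:=\partial_af+[A_a,f]$, we have
\begin{align}
\label{eqnR}
R_{ab}&=\partial_aA_b-(-1)^{\abs a\abs b}\partial_bA_a+[A_a,A_b],\\
\label{eqnDR}
R_{a\bb}&=D_aR_\bb+\sum_{l,c}\pm\,\Gamma^c_{ab_l}R_{\bb(l,c)}.
\end{align}
Here $\bb(l,c)$ is $\bb$ with $b_l$ replaced by $c$, and the Christoffel symbol
$\Gamma^c_{ab}\in\mO_{S\times U}$ of the auxiliary connection has the parity of
$\abs a+\abs b+\abs c$. The signs in (\ref{eqnDR}) will play no role.

A filtration $\fk$ extends to functions on $U$ by
\[
\fk_j(U):=\Bigl\{\sum_I\theta^If_I\;\Big|\;
f_I\in C^\infty(U_\ev,\fk_{j+\abs I})\Bigr\}.
\]
The same formula, with $\eta$ in place of $\theta$, defines $\fk_j(T)$, and
$\fk_0(T)=\fk(T)$.

\begin{Lem}
\label{lemCalculus}
The following hold for every filtration $\fk$, and the first two also with $T$
in place of $U$.
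\begin{enumerate}
\item $\phi\,\fk_j(U)\subseteq\fk_i(U)$ if $\phi\in\mO_{S\times U}$ is
homogeneous, $i\geq\max(j-1,0)$ and $i\equiv j+\abs\phi\pmod2$.
\item $[\fk_i(U),\fk_j(U)]\subseteq\fk_{i+j}(U)$ and
$\partial_a\fk_j(U)\subseteq\fk_{j+\abs a}(U)$.
\item $y^*\fk_j(U)\subseteq\fk_j(T)$ for every $S\times T$-point $y$ of $U$.
\end{enumerate}
\end{Lem}

\begin{proof}
For (i), we may assume $\phi=f(u)\theta^Js$ with homogeneous $s\in\mO_S$. By
(F2), $s\,\fk_{j+\abs I}\subseteq\fk_{i+\abs I+\abs J}$, which is the claim.
Part (ii) follows from (F1) and the definition. For (iii), it suffices to treat
$\theta^If(u)X$ with $X\in\fk_{j+\abs I}\subseteq\fk_{j+\abs I}(T)$. Its
pullback is $X$ multiplied by one even and $\abs I$ odd elements of
$\mO_{S\times T}$. By (i), each odd factor lowers the index by one.
\end{proof}

We say that a frame is \emph{$\fk$-valued} if $A_a\in\fk_{\abs a}(U)$ for all
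$a$. Equivalently, each coefficient of degree $j$ lies in $\fk_j$.

\begin{Lem}
\label{lemValued}
Let $\sigma$ be a $\fk$-valued frame over $U$. Then $B_\gamma(t)\in\fk(T)$ for
every $S\times T$-path $\gamma$ in $U$. If $y$ is an $S\times T$-point of $U$
and exactly $j$ of the homogeneous vectors $Y_l\in y^*\mT M$ are odd, then
\[
\sigma(y)^{-1}\,(\nabla^r_{Y_1,\ldots,Y_r}R)_y(Y_{r+1},Y_{r+2})\,\sigma(y)
\in\fk_j(T).
\]
\end{Lem}

\begin{proof}
The first claim follows from parts (iii) and (i) of Lem.~\ref{lemCalculus}.
Next, we have $R_\bb\in\fk_{w(\bb)}(U)$ by induction on the length of $\bb$.
Indeed, (\ref{eqnR}) and the first term of (\ref{eqnDR}) are covered by
Lem.~\ref{lemCalculus}(ii). The other terms of (\ref{eqnDR}) are covered by
Lem.~\ref{lemCalculus}(i), because $w(a\bb)\geq w(\bb(l,c))-1$.

Write $Y_l=\sum_bY_l^b\,y^*\partial_b$. The operator in question is a sum of
terms
\[
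\pm\,Y_1^{b_1}\cdots Y_{r+2}^{b_{r+2}}\;y^*R_\bb\;,\qquad
y^*R_\bb\in\fk_{w(\bb)}(T).
\]
The factor $Y_l^{b_l}$ has the parity of $\abs{Y_l}+\abs{b_l}$. By
Lem.~\ref{lemCalculus}(i), multiplication with it allows us to replace the
summand $\abs{b_l}$ of the index by $\abs{Y_l}$. After all replacements, the
index is $j$.
\end{proof}

The next lemma bounds holonomy from above. Transition functions need to be
controlled at topological points only.

\begin{Lem}
\label{lemReduction}
Let $\fk$ be a filtration, and let $K\subseteq GL(V)$ be a subgroup which
contains $\exp\fk_0$ and normalises every $\fk_j$. Suppose that $M$ is covered
by a family of $\fk$-valued frames such that
\begin{enumerate}
\item $\sigma'(z)^{-1}\sigma(z)\in K$ for any two frames of the family and every
topological point $z$ at which both are defined,
\item $\sigma_1(x)\in K$ for one frame $\sigma_1$ of the family.
\end{enumerate}
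Then $\Hol_x(T)\subseteq K\cdot\exp\fk^+(T)$ for every $T$, and
$\fh_j\subseteq\fk_j$ for every $j$.
\end{Lem}

\begin{proof}
The set $K(T):=K\cdot\exp\fk^+(T)$ is a group. It normalises $\fk(T)$ and
contains the connected Lie subgroup with Lie algebra
$\fk(T)=\fk_0\oplus\fk^+(T)$. Let $\gamma:x\to y$ be an $S\times T$-path and
$\sigma$ a frame of the family around $y$. We claim that
\begin{align}
\label{eqnReduction}
\sigma(y)^{-1}P_\gamma\in K(T).
\end{align}
Cut $\gamma$ into pieces, possibly constant, which lie in the charts of frames
$\sigma_1,\ldots,\sigma_e=\sigma$ of the family. Each intermediate cut point is
joined to its underlying topological point $z_l$ by scaling all generators
$\hat\eta^i$ and $\eta^i$ to zero. This path lies in both adjacent charts, and
running through it forth and back does not change $P_\gamma$. We may thus
assume that the cut points are the $z_l$. Then
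\[
\sigma(y)^{-1}P_\gamma=g_e\,h_{e-1}\,g_{e-1}\cdots h_1\,g_1\,\sigma_1(x)^{-1},
\qquad h_l:=\sigma_{l+1}(z_l)^{-1}\sigma_l(z_l)\in K,
\]
where $g_l$ is the transport along the $l$-th piece in the frame $\sigma_l$.
By Lem.~\ref{lemValued}, $g_l$ is obtained by solving (\ref{eqnODE}) with
$B_\gamma(t)\in\fk(T)$. Hence $g_l\in K(T)$, and (\ref{eqnReduction}) follows.

Taking $y=x$ and $\sigma=\sigma_1$ gives $\Hol_x(T)\subseteq K(T)$. By
(\ref{eqnReduction}) and Lem.~\ref{lemValued}, every operator (\ref{eqnAS}) is
conjugate under $K(T)$ to an element of $\fk(T)$. Therefore
$\hol_x(T)\subseteq\fk(T)$ for all $T$, which gives $\fh_j\subseteq\fk_j$.
\end{proof}

We now choose the gauge.

\begin{Def}
A frame $\sigma$ over $U$ is \emph{radial} if $\sigma(o)=P_\delta$ for some
$S$-path $\delta:x\to o$, and
\begin{align}
\label{eqnGauge}
\sum_\mu u^\mu A_{\mu,\emptyset}=0\;,\qquad\sum_\alpha\theta^\alpha A_\alpha=0.
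\end{align}
\end{Def}

Let $N:=\sum_\alpha\theta^\alpha\partial_\alpha$ be the operator which counts
the degree in $\theta$. For an $S\times T$-point $y$ of $U$ with coordinates
$(y^\mu,y^\alpha)$, let $\lambda_y:o\to y$ be the path $t\mapsto(ty^\mu,0)$
followed by $t\mapsto(y^\mu,ty^\alpha)$.

\begin{Lem}
\label{lemRadial}
For every chart $U$ and every $S$-path $\delta:x\to o$, there is a radial frame
with $\sigma(o)=P_\delta$. Every radial frame is $\fh$-valued, and it satisfies
\begin{align}
\label{eqnRadial}
\sigma(y)=P_{\lambda_y}P_\delta\qquad\text{for every $S\times T$-point $y$ of $U$}.
\end{align}
\end{Lem}

\begin{proof}
Start with any frame $\sigma'$ such that $\sigma'(o)=P_\delta$, with connection
matrices $A_a'$. The frame $\sigma=\sigma'g$ has
$A_a=g^{-1}(\partial_ag+A_a'g)$. The first condition in (\ref{eqnGauge}) holds
if $g|_{\theta=0}$ is the ordinary parallel transport of
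$d+\sum A'_{\mu,\emptyset}du^\mu$ along the rays from $o$. The second reads
$Ng=-(\sum\theta^\alpha A_\alpha')g$. It determines each component of $g$ of
positive degree in $\theta$ from those of lower degree. The resulting $g$ is
even and invertible, with $g(o)=1$.

In a radial frame, (\ref{eqnGauge}) gives $tB_{\lambda_y}(t)=0$ on both legs of
$\lambda_y$. This proves (\ref{eqnRadial}).

Let $\gamma$ be a smooth $S\times T$-path in $U$ starting at $y$. The solution
of (\ref{eqnODE}) with $g(0)=1$ is
$g(t)=\sigma(\gamma(t))^{-1}P_{\gamma|[0,t]}\,\sigma(y)$. By (\ref{eqnRadial}),
this is the transport around a loop at $x$. A smooth curve with values in a Lie
subgroup is smooth as a curve in that subgroup, so
$B_\gamma(0)=-\dot g(0)\in\hol_x(T)$.

Take $T=T_{m+1}$, and let $y$ be given by $u=z\in U_\ev$ and
$\theta^\alpha=\eta^\alpha$. The path which changes only $u^\mu$, to
$z^\mu+t$, and the path which changes only $\theta^\alpha$, to
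$\eta^\alpha+t\eta^{m+1}$, yield
\[
\sum_I\eta^IA_{\mu,I}(z)\in\hol_x(T)\;,\qquad
\sum_I\eta^{m+1}\eta^IA_{\alpha,I}(z)\in\hol_x(T).
\]
By Lem.~\ref{lemPair}, this means $A_{a,I}(z)\in\fh_{\abs a+\abs I}$.
\end{proof}

\begin{Prp}
\label{prpCoefficients}
The filtration $\fh$ is generated by the coefficients of all radial frames, and
$\Hol_x(T)=H\cdot\exp\fh^+(T)$.
\end{Prp}

\begin{proof}
Let $\fk$ be the filtration generated by these coefficients. By
Lem.~\ref{lemRadial}, $\fk_j\subseteq\fh_j$, and in particular
$\exp\fk_0\subseteq H$. If $\sigma$ is radial and $h\in H$, then $\sigma h$ is
radial, and its coefficients are those of $\sigma$ conjugated by $h$. Hence $H$
normalises every $\fk_j$. The radial frames cover $M$, since $M$ is connected.
By (\ref{eqnRadial}), they satisfy the hypotheses of Lem.~\ref{lemReduction}
with $K=H$. We conclude that $\fh=\fk$ and
$\Hol_x(T)\subseteq H\cdot\exp\fh^+(T)$. The opposite inclusion follows from
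Lem.~\ref{lemPair}.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thmComparison}]
Lem.~\ref{lemPair} and Prp.~\ref{prpCoefficients} give the first assertion and
part (i). For (ii), let $\gamma:x\to y$ be an $S$-path and $\sigma$ a radial
frame around $y$. By (\ref{eqnRadial}), $P_\gamma=\sigma(y)h$ with $h\in H$.
Now apply Lem.~\ref{lemValued} with $\fk=\fh$ and $T=T_0$, and use that $H$
normalises $\fh_j$.

For (iii), let $\fc$ be the filtration generated by the curvature operators of
order at most $m-1$. They have weight at most $m+1$, and $\fc_j\subseteq\fh_j$
by (ii). By Prp.~\ref{prpCoefficients}, it remains to show that every radial
frame is $\fc$-valued. By (\ref{eqnRadial}), the value $R_\bb(z)$ at a
topological point is a curvature operator. Thus
\begin{align}
\label{eqnRb}
R_\bb(z)\in\fc_{w(\bb)}\qquad\text{if $\bb$ has length at most $m+1$}.
\end{align}

Differentiating (\ref{eqnGauge}) and inserting into (\ref{eqnR}), we obtain
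\begin{align}
\label{eqnFS}
\Bigl(1+\sum_\nu u^\nu\partial_\nu\Bigr)A_{\mu,\emptyset}
=\sum_\nu u^\nu R_{\nu\mu}|_{\theta=0}\;,\qquad
(N+\abs b)A_b=\sum_\alpha\theta^\alpha R_{\alpha b}.
\end{align}
The first equation integrates to
$A_{\mu,\emptyset}(z)=\int_0^1t\sum_\nu z^\nu R_{\nu\mu}(tz)\,dt$, which lies in
$\fc_0$. The second shows that $A_{\alpha,\emptyset}=0$.

Let $f^{[r]}$ denote the component of $f\in\mO_U\otimes\fa$ of degree $r$ in
$\theta$. By (\ref{eqnGauge}), $\sum\theta^\alpha D_\alpha f=Nf$, so that
$rf^{[r]}=\sum\theta^\alpha(D_\alpha f)^{[r-1]}$. Iterating this and using
(\ref{eqnFS}), we find, for $0\leq r\leq m-1$,
\[
(r+1+\abs b)\,r!\;A_b^{[r+1]}
=\sum\theta^\alpha\theta^{\alpha_1}\cdots\theta^{\alpha_r}
\,(D_{\alpha_r}\cdots D_{\alpha_1}R_{\alpha b})|_{\theta=0}.
\]
By (\ref{eqnDR}) and induction on $r$, the expression
$D_{\alpha_r}\cdots D_{\alpha_1}R_{\alpha b}$ is the sum of
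$R_{\alpha_r\ldots\alpha_1\alpha b}$ and terms $\phi R_{\bb'}$ of the same
parity, where $\phi\in\mO_{S\times U}$ is homogeneous and $\bb'$ has length at
most $r+1$. The leading word has weight $r+1+\abs b$, and $w(\bb')\leq r+1$.
By (\ref{eqnRb}) and (F2), all these terms have values in $\fc_{r+1+\abs b}$ at
topological points. Hence $A_{b,I}(z)\in\fc_{\abs b+\abs I}$ for
$1\leq\abs I\leq m$, and the frame is $\fc$-valued.
\end{proof}

\subsection{Proof of the Realisation Theorem}
\label{subsecRealisation}

For $1\leq j\leq m+1$, let $\Omega_j$ be the space of tuples
$(\omega_1,\ldots,\omega_m)$ of real homogeneous polynomials of degree $j-1$ in
$\theta$ such that $\sum\theta^\alpha\omega_\alpha=0$. It is the kernel of a
surjection onto the polynomials of degree $j$, so
\begin{align}
\label{eqnOmega}
\dim\Omega_j=m\binom m{j-1}-\binom mj=(j-1)\binom{m+1}j.
\end{align}

\begin{proof}[Proof of necessity]
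Consider the manifold of $S$-points of $M$. The transports $P_\gamma$ along
$S$-paths starting at $x$ form the classical holonomy bundle over it (Sec.~II.7
of \cite{KN63}). This is a principal $H$-bundle with connected total space.
Scaling the $\hat\eta^i$ to zero is a deformation retraction of its base onto
$M_\ev$. Its restriction to $M_\ev$ is therefore connected, which proves (i).

For $n\geq2$, condition (ii) follows from Prp.~\ref{prpCoefficients}. So it does
for $n=1$, because (\ref{eqnGauge}) then forces the coefficients of degree zero
to vanish.

For $n=0$, the supermanifold is a single chart. Take the radial frame with
$\delta=\lambda_x^{-1}$, so that $\sigma(x)=1$. Let $\fk'$ be generated by its
coefficients, and let $K'$ be the group generated by $\exp\fk'_0$.
Lem.~\ref{lemRadial} and Lem.~\ref{lemReduction}, applied to this one frame,
give $\fh=\fk'$. There are no coefficients of degree zero. By
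(\ref{eqnGauge}), the tuple $(A_\alpha^{[j-1]})_\alpha$ lies in
$\Omega_j\otimes\fa$. Hence the coefficients of degree $j$ span a space of
dimension at most $\dim\Omega_j=N_j$.
\end{proof}

\begin{proof}[Proof of sufficiency]
Let $Q\to M_\ev$ be a connected principal $K$-bundle. The associated bundle
$E'=Q\times_KV$ has free $\mO_S$-modules as fibres. Let $E$ be its quotient by
the ideal generated by the $\hat\eta^i$. An even real splitting $E\to E'$
extends to an isomorphism $\mO_S\otimes E\cong E'$, by Nakayama's lemma. By
Batchelor's theorem \cite{Bat79}, there is a retraction $\pi:M\to M_\ev$. We
put $\mE:=\pi^*E$, so that $\mE_S\cong\pi^*E'$. We use only charts whose even
coordinates are pulled back under $\pi$, and frames induced by local sections
of $Q$.

Choose such a frame $\sigma$ over a chart $U$ around $x$, and a principal
connection on $Q$ for which the corresponding section is horizontal. Identify
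$x^*\mE$ with $V$ by $\sigma(x)$. The induced $S$-connection on $\mE_S$ has
$A_\alpha=0$ and $A_\mu\in C^\infty(\,\cdot\,,\fk_0)$ in all our frames, and
$A_a=0$ in $\sigma$. We modify it on a compact subset of $U_\ev$, using a
finite generating family of $\fk$ as in (ii).

Let $n\geq1$. For each generator $X$, choose a smooth function $f\neq0$ with
compact support in $U_\ev\cap\{u^1\neq0\}$, the supports being pairwise
disjoint. According to the degree $j$ of $X$, add the following terms to the
connection matrices in the frame $\sigma$.
\begin{align*}
j=0:&\qquad A_{u^1}=-fu^2X\;,\quad A_{u^2}=fu^1X,\\
1\leq j\leq m:&\qquad A_{u^1}=f\,\theta^1\cdots\theta^jX,\\
j=m+1:&\qquad A_{\theta^1}=f\,\theta^1\cdots\theta^mX.
\end{align*}
The first case occurs only if $n\geq2$. If $n=0$, assign linearly independent
elements $\omega^X\in\Omega_j$ to the generators $X$ of degree $j$, which is
possible by (\ref{eqnOmega}), and put $A_\alpha=\sum_X\omega^X_\alpha X$.

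In either case, (\ref{eqnGauge}) holds, and the coefficients of degree $j$ have
the same span as the generators of degree $j$. Transport along $\lambda_x$ is
trivial in the frame $\sigma$, so $\sigma$ is radial with
$\delta=\lambda_x^{-1}$. By Lem.~\ref{lemRadial}, $\fk_j\subseteq\fh_j$.
Lem.~\ref{lemReduction} applies to $\sigma$ together with frames over charts
which avoid the support of the modification. It gives $\fh_j\subseteq\fk_j$ and
$H\subseteq K$. Thus $\fh=\fk$, and $H$ contains the identity component of $K$.

It remains to see that $H$ meets every component of $K$. The restriction of
$\nabla$ to $M_\ev$ is still induced by a principal connection on $Q$, since
the $A_{\mu,\emptyset}$ take values in $\fk_0$. Let $q\in Q$ correspond to
$\sigma(o)$, and let $h\in K$. As $Q$ is connected, there is a path from $q$ to
$qh$. The horizontal lift of its projection differs from it by a continuous
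path in $K$ starting at $1$. Hence the holonomy $h'$ of the projected loop lies
in the component of $h$. Joining that loop to $x$ by $\lambda_x$ shows that
$h'\in H$.
\end{proof}

\section{Applications of the Filtration}
\label{secApplications}

We first determine the number of generators needed in the Comparison Theorem,
and then turn to parallel objects.

By Thm.~\ref{thmComparison}, the coefficients of $\hol_x(T_k)$ span
$\fh_{k-1}\oplus\fh_k$ for $k\geq1$. Let $\kappa$ be the least $k\geq1$ for
which this space is all of $\fg$. The hypothesis of the Twofold Theorem in
\cite{Gro16} (Thm.~2.13 there) is that the coefficients exhaust $\fg$, that is,
$k\geq\kappa$. For $d\geq3$, put
\begin{align}
\label{eqnC}
c(m,d):=\begin{cases}
(d-1)(m+1)&m\text{ odd},\\
\max\{(d-2)(m+1),\,(d-1)m+1\}&m\text{ even},\ d\text{ even},\\
\max\{(d-2)(m+1),\,(d-1)m+2\}&m\text{ even},\ d\text{ odd}.
\end{cases}
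\end{align}

\begin{Thm}
\label{thmKappa}
If $d=\dim_\bR\fg\geq3$, then $\kappa\leq c(m,d)$. For every $d\geq3$ and every
$M$ with $n\geq1$, equality holds for some connection with $L=0$.
\end{Thm}

\begin{proof}
Put $\fv_0:=0$, $\fv_1:=\fh_m\oplus\fh_{m+1}$ and
$\fv_{i+1}:=\fv_i+[\fv_1,\fv_i]$ for $i\geq1$. By Cor.~\ref{corGeneration},
this chain increases strictly until it reaches $\fg$, say at $i=\ell$. By (F1),
$\kappa\leq\ell(m+1)$. One homogeneous element generates a super Lie algebra of
dimension at most two, so $\dim\fv_1\geq2$ and $\ell\leq d-1$. This proves the
bound unless $m$ is even and $\ell=d-1$, which we now assume.

The graded super Lie algebra with components $\gr_i=\fv_i/\fv_{i-1}$ is
generated by $\gr_1$. We have $\dim\gr_1=2$ and $\dim\gr_i=1$ for
$2\leq i\leq d-1$. If $\fv_1$ is even, then $\fv_1=\fh_m$ and
$\kappa\leq(d-1)m$. If $\fv_1$ is odd, then $[Y,Y]$ spans $\gr_2$ for all $Y$
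in a dense subset of $\gr_1$. The identity $[Y,[Y,Y]]=0$ then gives $\gr_3=0$.
Hence $d=3$ and $\kappa\leq2m+2=(d-1)m+2$.

In the remaining case, $\fv_1$ has a basis consisting of an even $X\in\fh_m$
and an odd $Y\in\fh_{m+1}$. We compute in the graded algebra. Let
$Y_i:=(\ad X)^iY$, and let $e$ be maximal with $Y_e\neq0$. The components
$\gr_2,\ldots,\gr_{e+1}$ are spanned by the odd elements $Y_1,\ldots,Y_e$, so
\begin{align}
\label{eqnYY}
[Y_i,Y_j]=0\qquad\text{for }i+j<e.
\end{align}
The next component $\gr_{e+2}$ is spanned by $Z:=[Y,Y_e]$. If $Z=0$, then
$d=e+2$. The brackets defining $X,Y_0,\ldots,Y_e$, taken in $\fg$, then form a
basis of $\fg$, and (F1) gives $\kappa\leq(e+1)m+1=(d-1)m+1$.

Suppose that $Z\neq0$. Applying $\ad X$ to (\ref{eqnYY}) with $i+j=e-1$ gives
$[Y_i,Y_{e-i}]=(-1)^iZ$. The bracket of odd elements is symmetric, so $e$ is
even. Moreover, the sum
\[
(e+1)[X,Z]=\sum_{i=0}^e(-1)^i\bigl([Y_{i+1},Y_{e-i}]+[Y_i,Y_{e+1-i}]\bigr)
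\]
telescopes to $2[Y_0,Y_{e+1}]=0$. Also $[Y,Z]=\frac12[[Y,Y],Y_e]=0$, by
(\ref{eqnYY}) if $e>0$ and by the Jacobi identity if $e=0$. Therefore
$\gr_{e+3}=0$, the dimension $d=e+3$ is odd, and
$\kappa\leq(e+2)m+2=(d-1)m+2$. The bound is proved.

For optimality, we use $d$-dimensional super Lie algebras
$\mathfrak n=\bigoplus_{j\geq1}\mathfrak n^j$, with $\mathfrak n^j$ of parity
$\overline j$, generated by two elements $X$ and $Y_0$. In each of them,
$[X,Y_i]=Y_{i+1}$, where the $Y_i$ beyond the listed range are zero. Brackets
of basis elements which are not mentioned vanish.
\begin{enumerate}
\item[(a)] For odd $m$, take the basis $X,Y_0,\ldots,Y_{d-2}$ with
$\deg X=\deg Y_0=m+1$. The top degree is $(d-1)(m+1)$.
\item[(b)] For even $m$, take the same basis with $\deg X=m$ and
$\deg Y_0=m+1$. The top degree is $(d-1)m+1$.
\item[(c)] For even $m$ and odd $d$, take the basis $X,Y_0,\ldots,Y_{d-3},Z$
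with degrees as in (b) and $[Y_i,Y_{d-3-i}]=(-1)^iZ$. The top degree is
$(d-1)m+2$.
\item[(d)] For even $m$, take the basis $X,[X,X],Y_0,\ldots,Y_{d-3}$ with
$\deg X=\deg Y_0=m+1$ and $[[X,X],Y_i]=2Y_{i+2}$. The top degree is at least
$(d-2)(m+1)$.
\end{enumerate}
Each is the semidirect product of the algebra generated by $X$ with an abelian
ideal or, in (c), a Heisenberg ideal on which $X$ acts as a derivation.
Adjoining the grading derivation to $\mathfrak n$ and taking the adjoint action
gives a faithful representation of $\mathfrak n$. Let $\fk_j$ be the sum of the
$\mathfrak n^i$ with $i\leq j$ and $i\equiv j\pmod2$. This is the filtration
generated by $X$ and $Y_0$, whose degrees lie between $1$ and $m+1$. By
Thm.~\ref{thmRealisation}, $(\{1\},\fk)$ is a holonomy pair over $M$. Then
$\fg=\mathfrak n$, and $\kappa$ is the top degree of $\mathfrak n$.
\end{proof}

For $d\leq2$, the same chain gives $\kappa\leq2m+2$. Since
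$d\leq2^L(p+q)^2$, we obtain a bound on $\kappa$ which is independent of the
connection. On the other hand, Thm.~\ref{thmKappa} shows that for $n\geq1$ no
bound on $\kappa$ can depend on $M$ alone, in contrast to
Thm.~\ref{thmTwofold}.

Next, we obtain the holonomy principle (Thm.~2 of \cite{Gro14}) and the theorem
on parallel subbundles (Thm.~4.2 of \cite{Gro16}) with the optimal number of
generators. By a subbundle of $\mE_S$ we mean a subsheaf which is locally
spanned by part of a homogeneous basis.

\begin{Cor}
\label{corParallel}
Let $k\geq m+1$. The pullbacks under $x$ of the parallel sections of $\mE_S$
are precisely the vectors of $V$ which are invariant under $\Hol_x(T_k)$. The
pullbacks of the parallel subbundles are precisely the invariant graded direct
summands of the $\mO_S$-module $V$. Neither statement holds in general for
$k\leq m$.
\end{Cor}

\begin{proof}
Parallel sections and subbundles are preserved by transport along all
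$S\times T$-paths, so their pullbacks are invariant for every $T$. Together
with Prp.~\ref{prpSharp} and Thm.~\ref{thmTwofold}, this also gives the last
assertion.

Conversely, let $X\in V$ be invariant under $\Hol_x(T_k)$. By
Thm.~\ref{thmTwofold}, it is annihilated by $\fg$, and hence by the
coefficients of every radial frame $\sigma$. The local sections
$\sigma(1\otimes X)$ are thus parallel. Let $\sigma'$ be a second radial frame,
and consider the $S\times T_m$-points $y$ of the overlap given by $u=z$ and
$\theta^\alpha=\eta^\alpha$. By (\ref{eqnRadial}),
$\sigma(y)^{-1}\sigma'(y)$ lies in $\Hol_x(T_m)$ and fixes $X$. Pullback under
these points returns all coefficients of a function. Hence
$\sigma^{-1}\sigma'$ fixes $1\otimes X$, and the local sections glue. The
resulting section pulls back to $\sigma(x)X=X$. For an invariant direct summand
$F$, the same argument applies to the local subbundles
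$\sigma(\mO_U\otimes F)$.
\end{proof}

Finally, let $\nabla$ be the Levi-Civita connection of an even supermetric. The
holonomy is called weakly irreducible if it preserves no non-degenerate free
graded submodule of $V$ other than $0$ and $V$. This is the condition on the
factors in the de Rham-Wu theorem, Thm.~4.9 of \cite{Gro16}. By
Thm.~\ref{thmTwofold}, it can be tested on the single group $\Hol_x(T_{m+1})$.
It cannot be tested on $\Hol_x(T_m)$.

\begin{Prp}
\label{prpLC}
Let $m\geq2$ be even, $L=0$, and let $x$ be the origin of $M=\bR^{1|m}$. Put
$\Theta:=\theta^1\cdots\theta^m$, let $(\omega_{\alpha\beta})$ be an invertible
real skew-symmetric matrix, and define a supermetric by
\[
g(\partial_u,\partial_u)=1\;,\qquad g(\partial_u,\partial_\alpha)=0\;,\qquad
g(\partial_\alpha,\partial_\beta)=(1+u\Theta)\,\omega_{\alpha\beta}.
\]
Then $\Hol_x(T_m)$ fixes $\partial_u$, while $\Hol_x(T_{m+1})$ is weakly
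irreducible.
\end{Prp}

\begin{proof}
Koszul's formula gives
$2g(\nabla_{\partial_a}\partial_u,\partial_b)=\partial_u\,g(\partial_a,\partial_b)$.
As $\Theta^2=0$, it follows that
\[
\nabla_{\partial_u}\partial_u=0\;,\qquad
\nabla_{\partial_\alpha}\partial_u=\tfrac12\Theta\,\partial_\alpha.
\]
Along a $T_m$-path, $\dot\gamma^\alpha\,\gamma^*(\Theta)$ is a product of $m+1$
odd elements of $\mO_{T_m}$, so it vanishes. Thus $\partial_u$ is parallel along
every such path, which is the first claim.

Fix $\alpha$. Since $\nabla$ is torsion-free,
$\nabla_{\partial_\alpha}\partial_\alpha=0$, and therefore
\[
R(\partial_\alpha,\partial_\alpha)\partial_u
=2\nabla_{\partial_\alpha}\nabla_{\partial_\alpha}\partial_u
=(\partial_\alpha\Theta)\,\partial_\alpha.
\]
Let $y$ be the $T_{m+1}$-point $(0,\eta^1,\ldots,\eta^m)$, and let $\gamma$ be
the straight path from $x$ to $y$. It involves only $m$ generators, so
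$P_\gamma\partial_u=\partial_u$. Also, $P_\gamma$ is the identity modulo the
$\eta^i$. Hence
\[
P_\gamma^{-1}R_y(\eta^\alpha\partial_\alpha,\eta^{m+1}\partial_\alpha)
P_\gamma\,\partial_u=\pm\,\eta^1\cdots\eta^{m+1}\,\partial_\alpha.
\]
It follows that some element of $\fh_{m+1}$ maps $\partial_u$ to
$\partial_\alpha$, for each $\alpha$.

Let $F\subseteq V$ be a non-degenerate graded subspace which is invariant under
$\Hol_x(T_{m+1})$. Parallel transport is isometric, so $F^\perp$ is invariant
too, and $V=F\oplus F^\perp$. Since $V_\ev=\bR\,\partial_u$, one of the two
summands contains $\partial_u$. It then contains every $\partial_\alpha$ and
equals $V$.
\end{proof}

\end{document}
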